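\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[letterpaper,margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Hat chromatic number of digraphs of large girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A player sits at each vertex of a digraph and sees the hats of his out-neighbors. Every hat has one of $q$ colors, and the players win if at least one of them guesses his own color. We ask how many players are needed for a sure win when the digraph has no directed cycle shorter than $g$. At least $q$ are necessary. The constructions of Gadouleau and of Alon, Ben-Eliezer, Shangguan and Tamo use $q^{(1+o(1))(g-1)\ln g}$ and $q^{(1+o(1))g}$ players, respectively.

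We prove that $O(q\log^g q)$ players suffice for every fixed $g$. Thus the correct exponent is $1$, whatever the girth. In particular, there are tournaments on $n$ vertices with hat chromatic number $\Omega(n/\log^3 n)$. We also show that blow-ups of the directed $g$-cycle, which gave the earlier exponent $g$, need $\Omega(q^{\lfloor g/2\rfloor})$ players.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a hat guessing puzzle in which no look is ever returned. As in \cite{BDFGM}, the players are called \emph{Bears} and their opponent is called \emph{Demon}. Demon gives each Bear a hat in one of $q$ colors. No Bear sees his own hat, and of any two Bears at most one sees the hat of the other. Each Bear then names one color without hearing the others, and the Bears win if somebody names the color he is wearing. They may agree beforehand on who sees whom and on their strategies, but Demon knows the agreement. How many Bears are needed for a sure win? When looks may be mutual the answer is exactly $q$, and in the classical strategy every Bear needs to see every other.

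The game can be played on any digraph $D$, with an arc from $u$ to $v$ meaning that $u$ sees $v$ \cite{BHKL}. The largest number of colors for which the Bears can win is the \emph{hat chromatic number} $\mu(D)$, also known as the hat guessing number. Demon wins on an acyclic digraph already with two colors, so the Bears need directed cycles. Our puzzle forbids cycles of length two. More generally, let $N(q,g)$ be the least number of vertices of a digraph $D$ with $\mu(D)\geqslant q$ and with no directed cycle shorter than $g$.

It is not obvious that these numbers are finite. Gadouleau and Georgiou \cite{GG} solved the case $g=3$ with up to four colors, and left open whether more colors are possible. Gadouleau \cite{Gad} answered this by showing that $N(q,g)\leqslant q^{(1+o(1))(g-1)\ln g}$ for every fixed $g\geqslant3$. Alon, Ben-Eliezer, Shangguan and Tamo \cite{ABST} used blow-ups of directed cycles to prove $N(q,g)\leqslant q^{(1+o(1))g}$, which is better for $g\geqslant 4$. Recently Ran\dj elovi\'c \cite{Ran} showed that the hat chromatic number of such a blow-up with parts of size $n$ is at most $(1+o(1))n/\log\log n$. The substitution construction of Kokhas and Latyshev \cite{KL} lowers the exponent further, to $\log_2 g$, as we explain in the next section. All these exponents exceed $1$ and tend to infinity with $g$, while the known lower bounds on $N(q,g)$ are linear in $q$.

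In this paper we determine the exponent. We prove (Theorem \ref{th_main}) that for every fixed $g\geqslant 3$,
$$q\leqslant N(q,g)=O(q\log^g q).$$
Hence the largest hat chromatic number of a tournament on $n$ vertices is $n^{1-o(1)}$. The exact size of the polylogarithmic factor remains open. We also prove (Theorem \ref{th_blowup}) that blow-ups of directed cycles of length at least four cannot come close to this bound.

Our starting point is the method of admissible colorings of Bosek, Dudek, Farnik, Grytczuk and Mazur \cite{BDFGM}. In that method a large independent set watches a small core. If all watchers are wrong, then their hats confine the coloring of the core to a short list, and a core of $m$ Bears can handle any known list of fewer than $2^m$ colorings. The core reads the list from its own watchers, which creates cycles of length two. The cycles can be lengthened by passing the list through further groups of watchers, as in \cite{ABST}, but each transfer makes the list about $q$ times longer.

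We pass on only the \emph{guess} that a member of the core would make if he knew the list. This guess arrives blurred into a new short list, so we replace the member by a small core of his own, which can handle it. This can be repeated because the strategy of \cite{BDFGM} needs only one-way visibility inside the core. Each repetition increases the girth by one and costs a factor of about $\log_2 q$.

\section{Warm up}

We begin with the trivial lower bound and with the bound given by substitution. The latter is a directed form of the construction in \cite{KL}, which extends the blow-up lemma of \cite{GG}.

\begin{theorem}\label{th_warm}
For all $q\geqslant 2$ and $g\geqslant 3$ we have $q\leqslant N(q,g)\leqslant g^{\lceil\log_2 q\rceil}$.
\end{theorem}

\begin{proof}
If the hats are colored uniformly and independently, then each Bear is right with probability $1/q$. So fewer than $q$ Bears cannot always win.

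On a directed cycle of length $g$ the Bears win with two colors. One of them names the color he sees, and each of the others names the color he does not see. If the latter are all wrong, then all hats have the same color, and the first Bear is right.

Given digraphs $D$ and $E$, let $D[E]$ be obtained by replacing each vertex $u$ of $D$ with a copy $E_u$ of $E$, and each arc $uv$ with all arcs from $E_u$ to $E_v$. If neither $D$ nor $E$ has a directed cycle shorter than $g$, then the same holds for $D[E]$. It remains to check that $\mu(D[E])\geqslant\mu(D)\mu(E)$, since we may then iterate, starting from the cycle.

View each color as a pair consisting of a color for $D$ and a color for $E$. Every copy $E_u$ plays the winning strategy of $E$ on second coordinates. Call the first Bear of $E_u$ who is right in this game its \emph{leader}, and assign to $u$ the first coordinate of the leader's hat. Anyone who sees all of $E_u$ can compute this color. As their first coordinate, all Bears of $E_u$ name the guess of $u$ in the winning strategy of $D$. Some $u$ is right, and then the leader of $E_u$ is right in both coordinates.
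\end{proof}

\section{Notation and definitions}

All digraphs are finite and have no loops. Paths and cycles are directed, and a single vertex counts as a path. The \emph{girth} of a digraph is the length of its shortest cycle, and is infinite if there is no cycle. An \emph{oriented graph} is a digraph of girth at least three.

Let $\Gamma$ be a set of $q\geqslant2$ colors and let $D$ be a digraph on a vertex set $V$. A \emph{coloring} is an element $x\in\Gamma^V$, and $x_S$ denotes its restriction to $S\subseteq V$. A \emph{strategy} of a vertex $v$ is a function $F_v:\Gamma^V\to\Gamma$ that depends only on the colors of the out-neighbors of $v$. A coloring $x$ is \emph{demonic} for a choice of strategies if $F_v(x)\neq x_v$ for all $v\in V$. The strategies are \emph{winning} if no coloring is demonic, and $\mu(D)$ is the largest number of colors for which winning strategies exist. Using fewer colors, or adding vertices or arcs, never hurts the Bears.

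Throughout Sections \ref{sec_prob} and \ref{sec_girth} we put
\begin{equation}\label{eq_cm}
c=\lceil 2q\ln q\rceil\qquad\text{and}\qquad m=\lceil\log_2 c\rceil .
\end{equation}
Thus $c\leqslant 2^m$, and $m=(1+o(1))\log_2 q$ as $q\to\infty$.

\section{Probabilistic bounds}\label{sec_prob}

Suppose that $h$ Bears know an element $a$ of a set $X$, and that the $i$-th of them guesses $f_i(a)$. If they are all wrong, then their hats reveal something about $a$. In \cite{BDFGM} this is exploited with a very large number of Bears. The following economical version is essentially the lemma on saturated matrices in \cite{ABST}; see also \cite{AC}. We include the proof. It is important for us that the length of the list does not depend on $X$.

\begin{lemma}\label{lem_hint}
Let $X$ be a nonempty finite set and let $h\geqslant 2q\ln|X|$ be a positive integer. There are functions $f_1,\dots,f_h:X\to\Gamma$ such that for every $y\in\Gamma^h$ the set
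$$\Lambda(y)=\{a\in X: f_i(a)\neq y_i\text{ for all }i=1,\dots,h\}$$
has fewer than $c$ elements.
\end{lemma}

\begin{proof}
Choose all values $f_i(a)$ uniformly and independently. For a fixed $y$ and a fixed $c$-element set $S\subseteq X$ we have
$$\Pr\big(S\subseteq\Lambda(y)\big)=\left(1-\frac1q\right)^{hc}<e^{-hc/q}.$$
Since $\ln q\leqslant c/(2q)$ and $\ln|X|\leqslant h/(2q)$, the number of pairs $(y,S)$ is at most
$$q^h|X|^c\leqslant e^{hc/(2q)}\cdot e^{hc/(2q)}=e^{hc/q}.$$
So with positive probability there is no pair with $S\subseteq\Lambda(y)$.
\end{proof}

\section{Digraphs of large girth}\label{sec_girth}

\subsection{Admissible colorings}

It is shown in \cite{BDFGM} that a clique of $m$ Bears wins if Demon is restricted to a known set of fewer than $2^m$ admissible colorings. The strategy given there has two further properties. Each Bear looks only at the Bears who precede him, and the number of colors is irrelevant. We restate the result so that both are visible.

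\begin{lemma}[\cite{BDFGM}]\label{lem_list}
Let $Y_1,\dots,Y_m$ be nonempty finite sets and let $\Lambda\subseteq Y_1\times\dots\times Y_m$ have fewer than $2^m$ elements. There are functions
$$G_j^\Lambda:Y_1\times\dots\times Y_{j-1}\to Y_j,\qquad j=1,\dots,m,$$
with $G_1^\Lambda$ a constant, such that every $z\in\Lambda$ satisfies $z_j=G_j^\Lambda(z_1,\dots,z_{j-1})$ for some $j$.
\end{lemma}

\begin{proof}
Let $G_j^\Lambda(z_1,\dots,z_{j-1})$ be a most frequent $j$-th coordinate among the members of $\Lambda$ that begin with $z_1,\dots,z_{j-1}$, or any element of $Y_j$ if there are no such members.

Suppose that some $z\in\Lambda$ satisfies none of the $m$ equations. Let $\Lambda_j$ be the set of members of $\Lambda$ that agree with $z$ in the first $j$ coordinates. In $\Lambda_{j-1}$, some value other than $z_j$ occurs as the $j$-th coordinate at least as often as $z_j$ does. Hence $|\Lambda_{j-1}|\geqslant2|\Lambda_j|$. It follows that $|\Lambda|=|\Lambda_0|\geqslant 2^m|\Lambda_m|=2^m$, a contradiction.
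\end{proof}

\subsection{Delayed guesses}

A Bear who is told his own color can win by repeating it. We shall build acyclic teams that behave in the same way, except that the message is delivered far from the hats it describes.

\begin{definition}\label{def_guesser}
Let $P$ be an acyclic digraph with two nonempty sets of vertices, the \emph{inlet} $I$ and the \emph{target} $T$. The triple $(P,I,T)$ is a \emph{guesser of delay $t$} if the following two conditions hold.
\begin{enumerate}
\item[(D1)] Every path of $P$ that starts in $T$ and ends in $I$ has at least $t$ vertices.
\item[(D2)] For every \emph{message} $a\in\Gamma^T$ there are strategies $F^a_v$ on $P$ such that $F_v^a$ does not depend on $a$ when $v\notin I$, and every coloring $x$ of $P$ with $x_T=a$ satisfies $F_v^a(x)=x_v$ for some vertex $v$.
\end{enumerate}
\end{definition}

So only the Bears in the inlet hear the message, and if it is the true coloring of the target, then somebody in $P$ guesses correctly. Nothing is required when the message is false. The next lemma is the main step of the proof.

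\begin{lemma}\label{lem_step}
Let $(P,I,T)$ be a guesser of delay $t$. Then there is a guesser $(P',I',T')$ of delay $t+1$ with
$$|T'|=m|T|\qquad\text{and}\qquad |V(P')|=m|V(P)|+cm|T|.$$
\end{lemma}

\begin{proof}
Take $m$ disjoint copies $(P_j,I_j,T_j)$ of the given guesser, $j=1,\dots,m$, and a set $H$ of $h=cm|T|$ new vertices. For each $j$, add all arcs
$$\text{from }\ I_j\ \text{ to }\ H\cup T_1\cup\dots\cup T_{j-1}.$$
Call the resulting digraph $P'$, and put $I'=H$ and $T'=T_1\cup\dots\cup T_m$. The sizes are as claimed. Each of the pieces $H,P_1,\dots,P_m$ is acyclic, and every added arc goes from a later piece of this sequence to an earlier one. Hence $P'$ is acyclic.

We check (D1). Consider a path that starts in $T'$ and ends in $H$. No arc leaves a vertex of $H$, so only the last vertex of the path lies in $H$. The vertex before it lies in some $I_j$. Delete the last vertex, and let $W$ be the longest final segment of the remaining path that is contained in $P_j$. The first vertex of $W$ is either the first vertex of the whole path or the head of an arc coming from another copy. In both cases it belongs to $T_j$. No arcs were added inside $P_j$, so $W$ is a path of $P_j$ from $T_j$ to $I_j$. It has at least $t$ vertices, and the whole path has at least $t+1$.

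We now define the strategies for (D2). Put
$$X=\Gamma^{T'}=\Gamma^{T_1}\times\dots\times\Gamma^{T_m}.$$
Since $2q\ln|X|=2qm|T|\ln q\leqslant h$, Lemma \ref{lem_hint} provides functions $f_v:X\to\Gamma$, for $v\in H$, such that every coloring $y$ of $H$ determines a list $\Lambda(y)\subseteq X$ with fewer than $c\leqslant2^m$ elements. For each of these lists $\Lambda$, fix functions $G_j^\Lambda$ from Lemma \ref{lem_list}, applied with $Y_j=\Gamma^{T_j}$. For a coloring $x$ of $P'$ put
\begin{equation}\label{eq_message}
b_j(x)=G_j^{\Lambda(x_H)}\big(x_{T_1},\dots,x_{T_{j-1}}\big)\in\Gamma^{T_j}.
\end{equation}
Given a message $a\in X$, the Bears play as follows:
\begin{itemize}
\item a Bear $v\in H$ guesses $f_v(a)$,
\item the Bears of $P_j$ use the strategies of the guesser $(P_j,I_j,T_j)$ for the message $b_j(x)$.
\end{itemize}
These are legal strategies on $P'$. Indeed, the Bears of $I_j$ see all the hats that occur in \eqref{eq_message}, and the other Bears of $P_j$ do not use their message. Moreover, only the Bears of $I'=H$ use $a$.

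Let $x$ be a coloring of $P'$ with $x_{T'}=a$. If some Bear of $H$ is right, we are done. Otherwise $f_v(a)\neq x_v$ for all $v\in H$, which means that
$$(x_{T_1},\dots,x_{T_m})=a\in\Lambda(x_H).$$
By Lemma \ref{lem_list} there is an index $j$ with $b_j(x)=x_{T_j}$. So the copy $P_j$ plays with the true coloring of its target as its message. By (D2) for this copy, one of its Bears is right.
\end{proof}

\begin{lemma}\label{lem_guesser}
For every $t\geqslant1$ there is a guesser $(P,I,T)$ of delay $t$ with
$$|T|=m^{t-1}\qquad\text{and}\qquad|V(P)|=m^{t-1}\big(1+(t-1)c\big).$$
\end{lemma}

\begin{proof}
For $t=1$ take a single Bear, who forms both the inlet and the target, and who repeats the message. If the claim holds for $t$, then Lemma \ref{lem_step} gives a guesser of delay $t+1$ whose target has $m^t$ vertices and whose order is
$$m^t\big(1+(t-1)c\big)+cm^t=m^t(1+tc).\qedhere$$
\end{proof}

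\subsection{Closing the cycles}

It remains to let the inlet look at the target.

\begin{theorem}\label{th_main}
Let $q\geqslant2$ and $g\geqslant3$, and let $c$ and $m$ be given by \eqref{eq_cm}. There is a digraph $D$ of girth at least $g$ with $\mu(D)\geqslant q$ that has
$$m^{g-1}\big(1+(g-1)c\big)$$
vertices and becomes acyclic after deleting $m^{g-1}$ of them.

In consequence, $N(q,g)=O(q\log^gq)$ for every fixed $g$. Moreover, $N(q,g)=q^{1+o(1)}$ whenever $q\to\infty$ and $g=o(\log q/\log\log q)$.
\end{theorem}

\begin{proof}
Let $(P,I,T)$ be the guesser of delay $g$ from Lemma \ref{lem_guesser}. By (D1) the sets $I$ and $T$ are disjoint. Let $D$ be obtained from $P$ by adding all arcs from $I$ to $T$.

The Bears of $I$ now see $x_T$, so the whole team can play the strategies of (D2) with the message $a=x_T$. This message is always true, so somebody is always right. Hence $\mu(D)\geqslant q$.

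Since $P$ is acyclic, every cycle of $D$ uses an added arc. In particular it meets $T$, so $D-T$ is acyclic. Removing the added arcs from a cycle leaves one or more paths of $P$, each of which starts in $T$ and ends in $I$. By (D1) such a path has at least $g$ vertices. Hence the girth of $D$ is at least $g$.

Finally, $D$ has at most $gcm^{g-1}$ vertices, where $c=O(q\log q)$ and $m=O(\log q)$. This gives the bound for fixed $g$. Together with Theorem \ref{th_warm} it also gives
$$\log q\leqslant\log N(q,g)\leqslant\log q+O(g\log\log q),$$
with an absolute constant, for large $q$. The last assertion follows.
\end{proof}

Digraphs that are this close to acyclic must lose at least one logarithm. Gadouleau and Georgiou \cite[Section 4]{GG} proved that if a digraph $D$ on $n$ vertices becomes acyclic after deleting $\tau$ vertices and $\mu(D)\geqslant q$, then $\tau\big(q/(q-1)\big)^{n-\tau}\geqslant q$. This implies $n\geqslant(q-1)\ln(q/\tau)$, which is $(1-o(1))q\ln q$ when $\tau=q^{o(1)}$.

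\subsection{Tournaments}

The case $g=3$ answers the opening puzzle up to a factor of $O(\log^3 q)$. It can also be stated as follows.

\begin{corollary}
For every sufficiently large $n$ there is a tournament $D$ on $n$ vertices with
$$\mu(D)\geqslant\frac{n}{3(\log_2n)^3}.$$
It can be chosen to become transitive after deleting $O(\log^2n)$ vertices.
\end{corollary}

\begin{proof}
Put $q=\lceil n/(3(\log_2n)^3)\rceil$. For large $n$ we have $c\leqslant2q\ln n+1\leqslant n$, and so $m\leqslant\log_2n+1$. The oriented graph given by Theorem \ref{th_main} for $g=3$ has
$$m^2(1+2c)\leqslant\left(\frac{4\ln2}{3}+o(1)\right)n<n$$
vertices. Add isolated vertices to reach $n$. Outside the set $T$ of $m^2$ vertices that meets all cycles, orient the non-adjacent pairs along a topological order. Orient the remaining non-adjacent pairs arbitrarily.
\end{proof}

Gadouleau and Georgiou \cite{GG} call an oriented graph $D$ a \emph{$q$-gadget} if $\mu(D)<q$, but there are strategies with $q$ colors under which, in every demonic coloring, the color of one distinguished vertex is a fixed function of the other colors. They found gadgets for $q\leqslant4$ and left the other cases open. The following argument applies to any oriented graph with $\mu\geqslant q$, so mere existence can also be deduced from \cite{Gad}.

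\begin{corollary}
For every $q\geqslant2$ there is a $q$-gadget with $O(q\log^3q)$ vertices.
\end{corollary}

\begin{proof}
In the oriented graph of Theorem \ref{th_main} with $g=3$, take a minimal induced subdigraph $E$ with $\mu(E)\geqslant q$. Fix winning strategies $F_u$ on $E$ and a vertex $v$. Let $D$ be obtained from $E$ by deleting all arcs leaving $v$.

We have $\mu(D)<q$, because Demon can give $v$ a color different from his constant guess and then win on $E-v$. Now let $v$ make any constant guess and let the other Bears keep their strategies. In a demonic coloring $x$ of $D$ all Bears other than $v$ are wrong. Since the strategies on $E$ are winning, $x_v=F_v(x)$, and the right side does not depend on $x_v$.
\end{proof}

\section{Blow-ups of directed cycles}

Let $\vec C_g(n)$ be the digraph with parts $V_0,\dots,V_{g-1}$ of size $n$ in which every Bear of $V_{i+1}$ sees exactly the Bears of $V_i$, with indices taken modulo $g$. It is proved in \cite{ABST} that $\mu(\vec C_g(n))\geqslant n^{1/g-o(1)}$ for fixed $g$. We show that the exponent is indeed of order $1/g$. For $g\geqslant4$ this improves the bound $(1+o(1))n/\log\log n$ of \cite{Ran} by a power of $n$. The proof combines the minimax theorem with sampling from a mixed strategy, in the spirit of Alth\"ofer \cite{Alt}.

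\begin{theorem}\label{th_blowup}
For all $g\geqslant4$ and $n\geqslant1$ we have
$$\mu(\vec C_g(n))\leqslant1+\left(\frac{n}{\ln2}\right)^{1/\lfloor g/2\rfloor}.$$
\end{theorem}

\begin{proof}
Fix winning strategies with $q\geqslant2$ colors, and let $X_i=\Gamma^{V_i}$. Call $y\in X_{i+1}$ a \emph{successor} of $x\in X_i$ if all Bears of $V_{i+1}$ are wrong when they see $x$ and wear $y$. Every $x$ has exactly $(q-1)^n$ successors. Also, any $q-1$ elements of $X_i$ have a common successor, because each Bear makes at most $q-1$ different guesses on them.

Put $k=\lfloor g/2\rfloor$ and $K=(q-1)^{k-1}$. For $x\in X_0$ and $y\in X_k$, write $x\Rightarrow y$ if $y$ can be reached from $x$ by passing to a successor $k$ times. Write $y\Rightarrow x$ if $x$ can be reached from $y$ by passing to a successor $g-k$ times. These two relations never hold together, since that would give a demonic coloring.

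Take any $K$ elements of $X_0$, not necessarily distinct. Split them into groups of $q-1$, replace each group by a common successor, and repeat. After $k-1$ steps a single element of $X_{k-1}$ remains, and it has $(q-1)^n$ successors. So there are at least $(q-1)^n$ elements $y\in X_k$ such that $x\Rightarrow y$ for all $K$ given elements $x$. Applying this to $K$ independent samples from a probability distribution $p$ on $X_0$, we get
$$\sum_{y\in X_k}p\big(\{x:x\Rightarrow y\}\big)^K\geqslant(q-1)^n.$$
As $|X_k|=q^n$, some $y$ satisfies
$$p\big(\{x:x\Rightarrow y\}\big)\geqslant\theta,\qquad\text{where }\ \theta=\left(1-\frac1q\right)^{n/K}.$$
This holds for every $p$. By von Neumann's minimax theorem, there is a distribution $p'$ on $X_k$ such that
$$p'\big(\{y:x\Rightarrow y\}\big)\geqslant\theta\qquad\text{for every }x\in X_0.$$

Since $g-k\geqslant k$, the same sampling argument applies to $p'$ and the other half of the cycle. It gives an $x\in X_0$ with $p'(\{y:y\Rightarrow x\})\geqslant\theta$. For this $x$ we have found two disjoint sets, each of probability at least $\theta$. Therefore $\theta\leqslant1/2$, and
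$$\ln2\leqslant\frac nK\ln\frac{q}{q-1}\leqslant\frac{n}{K(q-1)}=\frac{n}{(q-1)^k},$$
as required.
\end{proof}

A blow-up with unequal parts is contained in $\vec C_g(n)$, where $n$ is the size of its largest part. So for $g\geqslant 4$ every blow-up of the directed $g$-cycle that wins with $q$ colors has at least $(q-1)^{\lfloor g/2\rfloor}\ln2$ vertices. The digraph of Theorem \ref{th_main} escapes this bound thanks to the arcs from $I_j$ to the earlier targets. They let a group that relays a message choose it according to the hats in the core.

\section{Conjectures}

We do not know whether the factor $\log^g q$ in Theorem \ref{th_main} can be replaced by a constant. We expect that it cannot, even for $g=3$.

\begin{conjecture}
Every tournament $D$ on $n$ vertices satisfies $\mu(D)=o(n)$.
\end{conjecture}

We also expect that the power of the logarithm has to grow with the girth.

\begin{conjecture}
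For every $A$ there is a $g$ such that $N(q,g)\geqslant q(\log q)^A$ for all sufficiently large $q$.
\end{conjecture}

For long cycles, Theorem \ref{th_blowup} and the lower bound of \cite{ABST} differ by a factor of about two in the exponent. We suspect that the lower bound is closer to the truth.

\begin{conjecture}
For every $\varepsilon>0$ and every sufficiently large fixed $g$ we have $\mu(\vec C_g(n))=O\big(n^{(1+\varepsilon)/g}\big)$.
\end{conjecture}

\end{document}
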